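\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{strategy}{Strategy}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Compact Monotone Tree Drawings Without Trigonometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line drawing of a tree is monotone when each of its paths advances
strictly in some direction. Oikonomou and Symvonis proved that every rooted
ordered tree with $n$ vertices has such a drawing on an $n\times n$ grid, with
the root at the origin, all vertices in the first quadrant, and the order of
the children preserved.

We give a much shorter, self-contained proof. We keep their rule for dividing
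directions among subtrees, but measure the direction of a vector $(x,y)$ by
$y/(x+y)$ in place of its angle. One rounding step then replaces all the
trigonometric estimates and the case analysis.

Their convex and two-quadrant drawings follow from the same argument. So does a
drawing of unrooted trees on a
$(\floor{3n/4}+1)\times(\floor{3n/4}+1)$ grid which, unlike their four-quadrant
drawing, preserves the embedding.
\end{abstract}

\section{Introduction}

In a \emph{straight-line drawing} of a graph, the vertices are distinct points
of the plane and the edges are segments. A path of the drawing is
\emph{monotone} if some linear function increases strictly along it;
equivalently, its vertices project onto some line in their order along the
path. The drawing is \emph{monotone} if any two vertices are the ends of a
monotone path.

Angelini et al.~\cite{ACBFP} introduced these drawings and used the
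Stern--Brocot tree to draw $n$-vertex trees on grids of size
$O(n^{1.6})\times O(n^{1.6})$ and $O(n)\times O(n^2)$. With Farey sequences,
Kindermann et al.~\cite{KSSW} obtained side-length $O(n^{1.5})$. He and He
lowered it to $O(n\log n)$~\cite{HH16} and then to $12n$~\cite{HH17}, and they
showed that some trees need an $\frac n9\times\frac n9$ grid. Oikonomou and
Symvonis~\cite{OS} reached an $n\times n$ grid with a geometric method, and gave
variants for convex drawings and for unrooted trees. They also applied the
method to planar graphs with few inner vertices~\cite{OS18}. More recently,
Katsanou and Wolff~\cite{KW} determined how many directions of monotonicity a
tree requires.

The proof in~\cite{OS} is the simplest one we know for the $n\times n$ bound.
It gives each vertex a range of angles and divides that range among the children
in proportion to the sizes of their subtrees. Its central task is to find a
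short grid vector in a given range. This takes a trigonometric lemma for one
octant, followed by a construction with seven cases and thresholds at $\pi/4$
and $\arctan\frac12$. Monotonicity and planarity are reduced to two theorems
of~\cite{ACBFP} by perturbing the ranges, and the grid size is bounded by
induction on the number of branching vertices.

\medskip\noindent\textbf{Our Contribution:}
We prove the same theorem (Theorem~\ref{thm:main}) from three lemmas of a few
lines each, using no outside result. The new step is to measure the direction of
$(x,y)$ by
\[
  \sigma(x,y)=\frac{y}{x+y}.
\]
On a line $x+y=q$, the grid points are \emph{equally spaced} in this measure, at
the multiples of $1/q$. Hence a range of length $\ell$ contains one of them as
soon as $q>1/\ell$. Both of its coordinates are positive, so both are at most
$q-1$, and for the least such $q$ we have $q-1\le 1/\ell$. This is exactly the
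bound that an $n\times n$ grid requires, and it holds for all ranges alike.
Monotonicity is then witnessed by an explicit linear function, and the grid size
is a telescoping sum.

The other drawings of~\cite{OS} need little extra work. Convexity comes from
always choosing the shortest admissible vector. The two results for unrooted
trees come from a single construction, run in two different half-planes. For
the square grid this strengthens the result of~\cite{OS}, whose algorithm
reorders the neighbors of some vertices.

Several ingredients are borrowed. Slope-disjoint drawings, their monotonicity,
and the planarity of monotone tree drawings are due to Angelini et
al.~\cite{ACBFP}. From Oikonomou and Symvonis~\cite{OS,OS18} we take the
proportional division of ranges, the form of the bound for a subtree, rounding
along a grid line (a vertical or horizontal one in their case), the repetition
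of a parent's edge vector to obtain convexity, and the choice of a centroid as
root. The function $\sigma$ is a known substitute for the polar
angle~\cite{Sedgewick}; it is half the taxicab angle of Thompson and
Dray~\cite{TD}.

Sections~\ref{sec:prelim} and~\ref{sec:one} contain the whole proof of the main
theorem. Section~\ref{sec:convex} treats convex drawings,
Section~\ref{sec:unrooted} treats unrooted trees, and
Section~\ref{sec:conclusion} lists open problems.

\section{Definitions and Preliminaries}\label{sec:prelim}

Throughout, $T$ is a tree with $n$ vertices and root $r$. We assume $n\ge2$, as
a single vertex is trivial to draw. We write $T_v$ for the subtree rooted at
$v$, and $|T_v|$ for its number of vertices. The tree is \emph{ordered} if the
children of each vertex are listed in a fixed order. A drawing \emph{respects
the ordering} if the children follow each other counter-clockwise in that order,
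starting after the edge to the parent if there is one.

We place $r$ at the origin and specify a drawing by the vectors $e_v$, $v\ne r$,
where $e_v$ leads from the parent of $v$ to $v$. Grid sizes count points, so
$\{0,\dots,n-1\}^2$ is an $n\times n$ grid. The length of an interval $I$ is
denoted by $|I|$.

For $x,y>0$, let $\sigma(x,y)=y/(x+y)$. The ray through $(x,y)$ meets the
segment from $(1,0)$ to $(0,1)$ at the point $(1-\sigma,\sigma)$. Thus $\sigma$
grows from $0$ to $1$ as the vector turns counter-clockwise through the first
quadrant.

\subsection{Slope-disjoint Drawings}

The following notion is that of~\cite{ACBFP,OS}, expressed in terms of $\sigma$.

\begin{definition}\label{def:sd}
Let all vectors $e_v$ have positive coordinates. The drawing is
\emph{slope-disjoint} if each vertex $v$ can be given an open interval
$I_v\subseteq(0,1)$, its \emph{range}, so that:
\begin{enumerate}
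\item $\sigma(e_v)\in I_v$ for every $v\ne r$;
\item the ranges of the children of any vertex $u$ are disjoint subintervals of
$I_u$, arranged from left to right in the order of the children.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:monotone}
A slope-disjoint drawing is monotone and planar, and it respects the ordering.
\end{lemma}

\begin{proof}
Along a path that only descends in $T$, the function $x+y$ increases strictly.
Any other path, suitably oriented, climbs through $T_v$ to the parent of $v$ and
then descends into $T_w$, where $w$ is a later sibling of $v$. Let $t$ be the
right end of $I_v$, and consider the linear function
\[
  f(x,y)=y-t(x+y)=(x+y)\bigl(\sigma(x,y)-t\bigr).
\]
We have $f(e_z)<0$ for $z\in T_v$, since $\sigma(e_z)\in I_v$, and $f(e_z)>0$
for $z\in T_w$, since $\sigma(e_z)\in I_w$. The path runs along edges of the
first kind backwards and along edges of the second kind forwards, so $f$
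increases strictly on it.

Any two points of $T$, whether vertices or interior points of edges, lie on a
common path. That path is monotone, so they are drawn at different points, which
proves planarity. Finally, the edges from a vertex to its children point into
the first quadrant in order of increasing $\sigma$, while the edge to its parent
points into the opposite quadrant.
\end{proof}

\subsection{Finding a Short Grid Vector}

\begin{lemma}\label{lem:vector}
For every interval $I=(a,b)\subseteq(0,1)$ there are positive integers $x,y$
with $\sigma(x,y)\in I$ and $x+y\le 1+1/|I|$. In particular, $x,y\le 1/|I|$.
\end{lemma}

\begin{proof}
Let $q=\floor{1/|I|}+1$. The interval $(qa,qb)\subseteq(0,q)$ is longer than
$1$, so it contains the integer $y=\floor{qa}+1$. Take $x=q-y$. Then $x,y\ge1$,
$x+y=q$, and $\sigma(x,y)=y/q\in I$.
\end{proof}

\section{One-Quadrant Monotone Drawings of Rooted Ordered Trees}\label{sec:one}

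We divide ranges by the rule of~\cite{OS}, applied to $\sigma$ in place of the
angle.

\begin{strategy}\label{str:split}
Given the range $I_u$ of a vertex $u$ that has children, cut it into consecutive
open intervals, one for each child in order, so that the child $v$ receives
length
\[
  |I_v|=|I_u|\cdot\frac{|T_v|}{|T_u|-1}.
\]
These lengths add up to $|I_u|$, because the subtrees of the children have
$|T_u|-1$ vertices in total.
\end{strategy}

\begin{algorithm}[ht]
\caption{One-Quadrant Drawing}\label{alg:one}
\begin{algorithmic}[1]
\State Place $r$ at $(0,0)$ and set $I_r\gets(0,1)$.
\State Assign all other ranges from the top down by Strategy~\ref{str:split}.
\State For each $v\ne r$, let $e_v$ be a vector given by
Lemma~\ref{lem:vector} for $I_v$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sum}
Let the ranges be assigned by Strategy~\ref{str:split}, starting from any
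interval $I_r$. Then every descending path $r=v_0,v_1,\dots,v_k$ satisfies
\[
  \sum_{i=1}^{k}\frac1{|I_{v_i}|}\le\frac{n-1}{|I_r|}.
\]
\end{lemma}

\begin{proof}
Put $B(v)=(|T_v|-1)/|I_v|\ge0$. For a child $v$ of $u$,
Strategy~\ref{str:split} gives $B(u)=|T_v|/|I_v|=B(v)+1/|I_v|$. So the sum
telescopes to $B(r)-B(v_k)\le B(r)$.
\end{proof}

\begin{theorem}[Oikonomou and Symvonis~\cite{OS}]\label{thm:main}
Every rooted ordered tree with $n$ vertices has a planar monotone drawing on the
$n\times n$ grid $\{0,\dots,n-1\}^2$ that respects the ordering and has its root
at $(0,0)$.
\end{theorem}

\begin{proof}
The drawing of Algorithm~\ref{alg:one} is slope-disjoint by construction, so
Lemma~\ref{lem:monotone} applies. The position of a vertex is the sum of the
vectors $e_v$ on the path to it from the root. The coordinates of $e_v$ are
positive integers not exceeding $1/|I_v|$. By Lemma~\ref{lem:sum}, the
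coordinates of the sum lie between $0$ and $n-1$.
\end{proof}

The algorithm performs $O(n)$ arithmetic and rounding operations, all on
rational numbers. Figure~\ref{fig:example} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
  \fill[black!12] (0,0)--(3,1)--(1.5,2.5)--cycle;
  \draw[help lines] (0,0) grid (4,4);
  \draw (3,1)--(0,0)--(1.5,2.5);
  \draw[dashed] (3,0)--(0,3);
  \foreach \x/\y in {3/0,2/1,1/2,0/3} {\fill (\x,\y) circle (2pt);}
  \draw[->,very thick] (0,0)--(2,1);
  \begin{scope}[xshift=6.5cm]
    \draw[help lines] (0,0) grid (4,4);
    \draw[thick] (4,1)--(0,0)--(1,1)--(3,2) (1,1)--(2,3);
    \foreach \x/\y in {0/0,4/1,1/1,3/2,2/3} {\fill (\x,\y) circle (2.5pt);}
    \node[left] at (0,0) {$r$};
    \node[right] at (4,1) {$v_1$};
    \node[above left] at (1,1) {$v_2$};
    \node[above right] at (3,2) {$v_3$};
    \node[above right] at (2,3) {$v_4$};
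  \end{scope}
\end{tikzpicture}
\caption{Left: Lemma~\ref{lem:vector} for $I=(\frac14,\frac58)$, where $q=3$ and
the vector is $(2,1)$. Right: a tree drawn by Algorithm~\ref{alg:one}. The
ranges of $v_1,\dots,v_4$ are $(0,\frac14)$, $(\frac14,1)$, $(\frac14,\frac58)$
and $(\frac58,1)$.}
\label{fig:example}
\end{figure}

\section{Convex One-Quadrant Drawings}\label{sec:convex}

Prolong every edge that ends in a vertex of degree one to infinity beyond that
vertex. The drawing is \emph{convex} if this creates no crossing and cuts the
plane into convex regions. It is \emph{near-convex} if, at the vertices of
degree at least two, all angles between consecutive edges are at most $\pi$,
except possibly one angle at the root. Both properties follow from fixing the
choice made in the last line of Algorithm~\ref{alg:one}.

\begin{strategy}\label{str:shortest}
Among the positive integer vectors $(x,y)$ with $\sigma(x,y)\in I_v$, let $e_v$
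be the one that minimizes $x+y$, with ties broken in favor of smaller $y$.
\end{strategy}

\begin{theorem}[Oikonomou and Symvonis~\cite{OS}]\label{thm:convex}
The drawing in Theorem~\ref{thm:main} can be chosen near-convex, and convex if
the root has degree one. Hence every $n$-vertex tree has a convex monotone
drawing on an $n\times n$ grid.
\end{theorem}

\begin{proof}
The vectors of Strategy~\ref{str:shortest} obey the bound of
Lemma~\ref{lem:vector}, so the proof of Theorem~\ref{thm:main} applies to them.
Let $u\ne r$ have first child $v$ and last child $w$. If $\sigma(e_u)\in I_v$,
then $e_v=e_u$ by minimality, since $I_v\subseteq I_u$. Otherwise $\sigma(e_u)$
lies to the right of $I_v$, because $I_u$ and $I_v$ have the same left end.
Arguing in the same way for $w$, we get
\[
  \sigma(e_v)\le\sigma(e_u)\le\sigma(e_w).
\]
So the two angles at $u$ next to the edge to its parent are at most $\pi$. The
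angles between consecutive children are less than $\pi/2$, and the drawing is
near-convex.

If $r$ has degree one, there is no exceptional angle.
Lemma~\ref{lem:monotone} holds whatever the lengths of the edges, so prolonging
edges creates no crossing. Each resulting region is bounded by the prolonged
path between two consecutive vertices of degree one. This path is monotone and
bends only towards the region. In suitable coordinates, the region is therefore
the set above the graph of a convex function.
\end{proof}

\section{Half-Plane Monotone Drawings of Unrooted Ordered Trees}
\label{sec:unrooted}

Now $T$ is unrooted, and a cyclic order of the neighbors is prescribed at every
vertex. Let $h=\floor{n/2}$. We root $T$ at a \emph{centroid}, that is, a vertex
whose removal leaves components with at most $h$ vertices each. (To find one,
root $T$ anywhere and take a deepest vertex $u$ with $|T_u|>n/2$.) The cyclic
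orders induce an order of the children, where the first child of the root is
arbitrary.

We extend $\sigma$ to the two neighboring quadrants by setting, for $x,y>0$,
\[
  \sigma(x,0)=0,\qquad \sigma(0,y)=1,\qquad
  \sigma(x,-y)=-\sigma(x,y),\qquad \sigma(-x,y)=2-\sigma(x,y).
\]
It still increases counter-clockwise. The interval $J_1=(0,2)$ corresponds to
the half-plane $y>0$, and $J_2=(-\frac12,\frac32)$ to the half-plane $x+y>0$.

Lemma~\ref{lem:monotone} remains true when the first quadrant and $(0,1)$ are
replaced by one of these half-planes and its interval. Indeed, the function $y$,
respectively $x+y$, increases along descending paths. For the other paths take
$f(e)=\det(d,e)$, where $d$ is a vector with $\sigma(d)=t$; within the
half-plane, $f(e)$ has the sign of $\sigma(e)-t$. The rest of the proof is
unchanged, with half-planes in place of quadrants.

\begin{lemma}\label{lem:vector2}
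Let $I$ be an open interval of length $\ell\le1$ contained in $J_1$ or in $J_2$.
There is an integer vector $(x,y)$ with $\sigma(x,y)\in I$ and
$|x|,|y|\le1/\ell$. If $I\subseteq J_2$, we may also require
$x,y\ge-1/(2\ell)$.
\end{lemma}

\begin{proof}
If $I$ contains $0$ or $1$, take $(1,0)$ or $(0,1)$, respectively. Otherwise the
directions of $I$ lie in a single open quadrant. After a reflection,
Lemma~\ref{lem:vector} gives nonzero integers $x,y$ with $\sigma(x,y)\in I$ and
$|x|+|y|\le1+1/\ell$, whence $|x|,|y|\le1/\ell$. If $I\subseteq J_2$, then
$x+y>0$. So $y<0$ implies $x\ge|y|+1$ and thus $2|y|\le1/\ell$. The case $x<0$
is symmetric.
\end{proof}

\begin{theorem}\label{thm:unrooted}
Let $h=\floor{n/2}$. Every unrooted ordered tree with $n$ vertices has planar
monotone drawings that respect the ordering on each of the following grids:
\begin{enumerate}
\item[(a)] $(2h+1)\times(h+1)$;
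\item[(b)] $(\floor{3h/2}+1)\times(\floor{3h/2}+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $n-1\le2h$, we can choose a range $I_r$ of length $(n-1)/h$, inside $J_1$
for (a) and inside $J_2$ for (b). Apply Strategy~\ref{str:split}. A child $v$ of
the root receives a range of length $|T_v|/h\le1$, so all ranges other than
$I_r$ have length at most $1$. Choose each $e_v$ by Lemma~\ref{lem:vector2}. The
half-plane version of Lemma~\ref{lem:monotone} shows that the drawing is planar
and monotone and respects the ordering.

By Lemma~\ref{lem:sum}, the numbers $1/|I_v|$ along a path from the root add up
to at most $h$. Hence all vertices lie in $[-h,h]\times[0,h]$ in case (a), and
in $[-h/2,h]\times[-h/2,h]$ in case (b).
\end{proof}

Part (a) is the two-quadrant bound of~\cite{OS}, namely $n\times\frac{n+1}2$ for
odd $n$ and $(n+1)\times(\frac n2+1)$ for even $n$. Part (b) implies their
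four-quadrant bound, since
\[
  \floor{3h/2}+1\le\floor{3n/4}+1\le\floor{3(n+2)/4},
\]
and it does so without changing the embedding.

\section{Conclusion and Open Problems}\label{sec:conclusion}

Once directions are measured by $y/(x+y)$, the $n\times n$ bound for monotone
tree drawings reduces to a rounding step, a sign check and a telescoping sum.
We leave two questions open.
\begin{enumerate}
\item What is the least $c$ such that every $n$-vertex tree has a monotone
drawing on a square grid of side $(c+o(1))n$? By~\cite{HH17}
and~\cite{OS} it lies between $\frac19$ and $\frac34$, and
Theorem~\ref{thm:unrooted} gives the same upper bound for a fixed embedding.
Does fixing the embedding change the answer?
\item Can the side of the grid in Theorem~\ref{thm:main} be reduced by a
constant factor while the root stays in a corner?
\end{enumerate}

\end{document}
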